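\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[all]{xy}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Cantor}{\{0,1\}^{\N}}
\newcommand{\Op}{\mathrm{O}}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\sone}{\mathsf{S}_1}
\newcommand{\sfin}{\mathsf{S}_{\mathrm{fin}}}
\newcommand{\ufin}{\mathsf{U}_{\mathrm{fin}}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sub}{\subseteq}
\newcommand{\dom}{\operatorname{dom}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[The settings of the Scheepers Diagram]{Selection principles and the settings of the Scheepers Diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}
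\subjclass[2020]{Primary 54D20; Secondary 03E17, 03E50, 26A03}

\begin{document}

\begin{abstract}
The Scheepers Diagram consists of eleven selective covering properties. Peng completed the list of provable implications between two of them. We determine all provable relations among any number of them:
\begin{enumerate}
\item There is a relation that the diagram does not show. Every space with both the Hurewicz and the Rothberger property satisfies $\sone(\Ga,\Om)$.
\item There is no other. The arrows of the diagram allow $35$ combinations of its properties, and the new relation excludes two. Assuming the Continuum Hypothesis, each of the remaining $33$ is realized by a set of real numbers.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

The covering properties of Menger, Hurewicz, Rothberger, and Gerlits and Nagy were introduced for different purposes. Scheepers~\cite{coc1} placed them in a common framework, and Just, Miller, Scheepers and Szeptycki~\cite{coc2} began the classification of the properties in this framework. The present paper settles the question which of these properties can hold, and which can fail, in the same space.

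We write \emph{almost all} for \emph{all but finitely many}, and the set $\N$ begins with $0$. For a topological space $X$, let $\Op$ be the class of open covers of $X$. An open cover is in $\Om$ (an \emph{$\omega$-cover}) if $X$ is not one of its members, and each finite subset of $X$ lies in one of its members. It is in $\Ga$ (a \emph{point-cofinite cover}) if it is infinite and each point lies in almost all of its members. Given classes $\mathrm{A}$ and $\mathrm{B}$, consider the following assertions about every sequence $\cU_0,\cU_1,\dotsc$ in $\mathrm{A}$.
\begin{itemize}
\item $\sone(\mathrm{A},\mathrm{B})$: There are sets $U_n\in\cU_n$ with $\{U_n:n\in\N\}\in\mathrm{B}$.
\item $\sfin(\mathrm{A},\mathrm{B})$: There are finite sets $\cF_n\sub\cU_n$ with $\bigcup_n\cF_n\in\mathrm{B}$.
\item $\ufin(\mathrm{A},\mathrm{B})$: Unless some $\cU_n$ has a finite subcover, there are finite sets $\cF_n\sub\cU_n$ with $\{\bigcup\cF_n:n\in\N\}\in\mathrm{B}$.
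\end{itemize}
The \emph{Menger}, \emph{Hurewicz} and \emph{Rothberger} properties are $\sfin(\Op,\Op)$, $\ufin(\Op,\Ga)$ and $\sone(\Op,\Op)$, respectively. The \emph{$\gamma$-property} is $\sone(\Om,\Ga)$.

For Lindel\"of spaces, the nontrivial properties of these forms reduce to the eleven in Figure~\ref{fig:diagram}. Two potential arrows were left undecided in 1996~\cite{coc2}. Peng~\cite{Peng} refuted one under the Continuum Hypothesis and, unexpectedly, proved the other: The Hurewicz property implies $\sfin(\Ga,\Om)$. Tsaban~\cite{Book} simplified the proof of this result, and named it the Scheepers Diagram Last Theorem. No further arrow between two of the properties is provable.

\begin{figure}[!htp]
\[
\xymatrix@R=14pt@C=12pt{
 & \ufin(\Op,\Ga)\ar[r] & \sfin(\Ga,\Om)\ar[r] & \ufin(\Op,\Om)\ar[r] & \sfin(\Op,\Op)\\
\sone(\Ga,\Ga)\ar[r]\ar[ur] & \sone(\Ga,\Om)\ar[ur]\ar[rr] & & \sone(\Ga,\Op)\ar[ur]\\
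 & & \sfin(\Om,\Om)\ar'[u][uu]\\
\sone(\Om,\Ga)\ar[r]\ar[uu] & \sone(\Om,\Om)\ar[uu]\ar[ur]\ar[rr] & & \sone(\Op,\Op)\ar[uu]
}
\]
\caption{The Scheepers Diagram, with Peng's arrow}\label{fig:diagram}
\end{figure}

Arrows alone need not tell the whole story. Two properties together may imply a third that neither implies alone, and a property may imply a disjunction without implying any of its terms. A \emph{setting} is a set of properties in the diagram that is closed under the arrows. A space \emph{realizes} a setting if, among the eleven properties, it has exactly those in the setting. There are $35$ settings, and a complete classification has to tell which of them occur.

Individual settings are realized by familiar examples, such as Luzin sets, Sierpi\'nski sets, scale sets, and sums of $\gamma$-sets~\cite{coc2,BaSh,BST,MTZ}. To our knowledge, the general question was not answered, and no setting was known to be impossible. Two of them are.

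\begin{thm}[Classification Theorem]\label{thm:main}
\mbox{}
\begin{enumerate}
\item No space realizes either of the two settings that contain the Hurewicz and Rothberger properties and omit $\sone(\Ga,\Om)$.
\item Assume the Continuum Hypothesis. Each of the other $33$ settings is realized by a set of real numbers.
\end{enumerate}
\end{thm}

Item (1) is proved in Section~\ref{sec:implication}, by adding a second induction to Peng's argument. In Section~\ref{sec:stretches} we build one combinatorial structure, from which all of our examples are read off. Using a common structure lets us control the finite powers of sums of different examples. The examples appear in Section~\ref{sec:examples}, and they are assembled in Section~\ref{sec:classification}.

\section{The Hurewicz--Rothberger Theorem}\label{sec:implication}

The conjunction of the Hurewicz and Rothberger properties is itself a classical property: Nowik, Scheepers and Weiss~\cite{NSW} identified it with the property $(*)$ of Gerlits and Nagy~\cite{GN}. The following lemma is a variant of one direction of their result; see also Ko\v{c}inac and Scheepers~\cite{coc7}. No separation axiom is needed in this section.

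\begin{lem}\label{lem:group}
Let $X$ be a Hurewicz, Rothberger space. Let $\cV_0,\cV_1,\dotsc$ be nonempty families of open sets, such that each point is in $\bigcup\cV_j$ for almost all $j$. There are sets $V_j\in\cV_j$ and a partition of $\N$ into finite intervals such that, for each point $x$, almost every interval contains an index $j$ with $x\in V_j$.
\end{lem}
\begin{proof}
Partition $\N$ into infinite sets $N_{a,b}$, for $a,b\in\N$. Each family $\bigcup_{j\in N_{a,b}}\cV_j$ is an open cover. For each $a$, apply the Rothberger property to the sequence of these covers indexed by $b$. This selects at most one set $V_j$ from each family $\cV_j$. Select the remaining sets arbitrarily. Then each point is in $V_j$ for infinitely many $j$.

For each $i$, the sets $\bigcup_{i\le j<v}V_j$ increase with $v$ and cover the space. By the Hurewicz property, there are numbers $g(i)>i$ such that each point is in $\bigcup_{i\le j<g(i)}V_j$ for almost all $i$. Take the partition with endpoints $0,g(0),g(g(0)),\dotsc$.
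\end{proof}

The nested intervals in the next proof come from Peng's theorem, in Tsaban's presentation~\cite[\S3]{Book}. There, all candidate intervals are retained, and this is why finitely many sets are selected from each cover. Here we guess one candidate, for an entire group of covers at a time.

\begin{thm}\label{thm:HR}
Every Hurewicz, Rothberger space satisfies $\sone(\Ga,\Om)$.
\end{thm}
\begin{proof}
Let $\cU_0,\cU_1,\dotsc$ be point-cofinite open covers of such a space $X$. Passing to subcovers, assume that $X\notin\cU_n$ and that $\cU_n=\{U^n_m:m\in\N\}$, enumerated without repetitions. For a finite set $J\sub\N$, write
\[
U^n[J]:=\bigcap_{m\in J}U^n_m.
\]
Fix a number $k$. It suffices to select one set from each cover so that any $k$ points lie in a single selected set. Indeed, we can then split the given sequence into infinitely many subsequences, and use the $k$th one for $k$ points.

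We first define finite intervals $J_l(i)$ with minimum $i$, by induction on $l$. Let $J_0(i):=\{i\}$. Given the intervals of level $l$, consider the open sets
\[
W^i_v:=\bigcap_{n\le i}\ \bigcup\bigl\{\,U^n[J_l(i')] : J_l(i')\sub[i,v]\,\bigr\}.
\]
For each $i$, these sets increase with $v$. They cover $X$, since the covers $\cU_n$ are point-cofinite. By the Hurewicz property, there are numbers $v_i\ge\max J_l(i)$ such that each point is in $W^i_{v_i}$ for almost all $i$. Let $J_{l+1}(i):=[i,v_i]$. Thus:
\begin{itemize}
\item[$(\dagger)$] For each point $x$, for almost all $i$, and for all $n\le i$, there is an interval $J_l(i')\sub J_{l+1}(i)$ with $x\in U^n[J_l(i')]$.
\end{itemize}

We now prove the following assertion, by induction on $r=0,\dotsc,k$.
\begin{itemize}
\item[$(\ddagger)_r$] There are numbers $i_n\ge n$ and a partition $\cP$ of $\N$ into finite intervals such that, for all $x_1,\dotsc,x_r\in X$, almost every interval $P\in\cP$ contains a number $n$ with $x_1,\dotsc,x_r\in U^n[J_{k-r}(i_n)]$.
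\end{itemize}
The case $r=0$ is trivial. Assume $(\ddagger)_r$, with $r<k$, and let $l:=k-r-1$. For each interval $P\in\cP$, let $\cV_P$ be the family of all sets
\[
\bigcap_{n\in P}U^n[J_l(i'_n)],
\]
where the numbers $i'_n$, for $n\in P$, satisfy $J_l(i'_n)\sub J_{l+1}(i_n)$. By $(\dagger)$, each point is in $\bigcup\cV_P$ for almost all $P$. Lemma~\ref{lem:group} selects a member of each family $\cV_P$, and thereby numbers $i'_n\ge i_n$ for all $n$. It also groups the intervals of $\cP$ into the intervals of a coarser partition $\cP'$.

Let $x_1,\dotsc,x_{r+1}\in X$. Almost every interval of $\cP'$ includes an interval $P\in\cP$ such that
\[
x_{r+1}\in U^n[J_l(i'_n)]\quad\text{for \emph{all} }n\in P.
\]
By $(\ddagger)_r$, apart from finitely many exceptional intervals, there is $n\in P$ with
\[
x_1,\dotsc,x_r\in U^n[J_{l+1}(i_n)]\sub U^n[J_l(i'_n)].
\]
This establishes $(\ddagger)_{r+1}$.

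In $(\ddagger)_k$ the intervals $J_0(i_n)$ are singletons. The sets $U^n_{i_n}$ are as required.
\end{proof}

\section{Stretches and cores}\label{sec:stretches}

From here on, \emph{we assume the Continuum Hypothesis}. We construct a sequence of labelings of the natural numbers. Each labeling refines the previous ones almost everywhere, but leaves them untouched on certain long intervals.

A \emph{word} is a nonempty finite binary sequence. A \emph{list at $m$} is a finite, possibly empty, sequence $(\sigma_1,\dotsc,\sigma_r)$ of words with $m>|\sigma_1|>\dotsb>|\sigma_r|$. A \emph{finite change} of a sequence is a sequence that differs from it in at most finitely many coordinates. The Cantor space $\Cantor$ carries its usual measure.

For each countable ordinal $\alpha$, we choose a function $p_\alpha$ assigning to each number $m$ a list at $m$, an infinite set $T_\alpha\sub\N$, a set $R_\alpha\sub\Cantor$, a countable model $M_\alpha$, and an increasing function $h_\alpha\in\N^\N$ with $h_\alpha(u)>u$ for all $u$. The intervals
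\[
I_\alpha(u):=[u,h_\alpha(u))
\]
are the \emph{$\alpha$-stretches}. Let $b_\alpha(m)$ be the length of the last word in the list $p_\alpha(m)$, or $m$ if this list is empty.

\begin{lem}\label{lem:skeleton}
These objects can be chosen with the following properties.
\begin{enumerate}
\item The model $M_\alpha$ is an elementary submodel of $H(\mathfrak{c}^+)$ that contains $p_\alpha$, $T_\alpha$, $R_\alpha$, and everything chosen before them. Every real is in some model $M_\alpha$. For each function $f\in\N^\N\cap M_\alpha$, we have $f(u)<h_\alpha(u)$ for almost all $u$.
\item The set $R_\alpha$ is $\sigma$-compact, has measure one, and is closed under finite changes. It is included in every Borel set of measure one that belongs to an earlier model.
\item All lists $p_0(m)$ are empty, and $\lim_m b_\alpha(m)=\infty$ for all $\alpha$.
\item For $\alpha<\gamma$:
\begin{enumerate}
\item almost all elements of $T_\gamma$ are in $T_\alpha$;
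\item the list $p_\alpha(m)$ is an initial segment of the list $p_\gamma(m)$, for almost all $m$;
\item the functions $p_\alpha$ and $p_\gamma$ agree on $I_\alpha(t)$, for almost all $t\in T_\gamma$.
\end{enumerate}
\item Let $t_1<t_2<\dotsb$ enumerate the set $T_{\alpha+1}$. In each interval $[h_\alpha(t_k),t_{k+1})$ there are $(k+1)2^k$ designated disjoint $\alpha$-stretches, forming the \emph{$k$th block of step $\alpha$}. They are labeled by the words of length $k$, each word labeling $k+1$ of them. On a stretch labeled $\sigma$, the list $p_{\alpha+1}(m)$ is obtained by appending $\sigma$ to the list $p_\alpha(m)$. Elsewhere, $p_{\alpha+1}(m)=p_\alpha(m)$.
\end{enumerate}
\end{lem}
\begin{proof}
Once $p_\alpha$ and $T_\alpha$ are defined, choose $R_\alpha$, then $M_\alpha$ (containing the $\alpha$th real), and then $h_\alpha$. Each has to meet only countably many requirements. In particular, $h_\alpha$ eventually dominates the earlier functions $h_\beta$. It follows that the relation between ordinals described in (4) is transitive.

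Begin with $T_0:=\N$. At a successor stage, choose the numbers $t_k\in T_\alpha$ so far apart that there is room for the blocks, and so large that $b_\alpha(m)>k$ for all $m\ge t_k$. Define $p_{\alpha+1}$ by (5). The blocks avoid the stretches $I_\alpha(t_k)$, and thus (4) holds. The function $b_{\alpha+1}$ equals $k$ on the $k$th block and equals $b_\alpha$ off the blocks, and thus (3) holds.

At a limit stage $\gamma$, fix a cofinal sequence $\alpha_0<\alpha_1<\dotsb$ in $\gamma$. Choose numbers
\[
0=u_0\le t_0<u_1\le t_1<u_2\le\dotsb
\]
with $t_i\in T_{\alpha_i}$ and $h_{\alpha_j}(t_i)\le u_{i+1}$ for all $j\le i$. Take $u_i$ so large that, from $u_i$ on, we have $b_{\alpha_i}\ge i$ and the assertions in (4) hold without exceptions for all pairs $\alpha_j<\alpha_i$. Let $p_\gamma$ agree with $p_{\alpha_i}$ on $[u_i,u_{i+1})$, and let $T_\gamma:=\{t_i:i\in\N\}$. Then (3) holds, and (4) holds for the pairs $\alpha_j<\gamma$. By transitivity, it holds for all $\alpha<\gamma$.
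\end{proof}

We record two consequences. The first holds since the sequence of blocks of step $\alpha$ is in $M_{\alpha+1}$, and the second follows from (4b) and (5).
\begin{itemize}
\item[(B1)] For almost all $n$, the stretch $I_{\alpha+1}(n)$ includes an entire block of step $\alpha$.
\item[(B2)] Let $\alpha<\gamma$. For almost all labeled stretches of step $\alpha$, and all numbers $m$ in the stretch, the list $p_\gamma(m)$ begins with the list $p_\alpha(m)$ followed by the label of the stretch.
\end{itemize}

Let $S$ be the set of countable successor ordinals. In the remainder of this section, $C=\prod_m F_m\in M_0$ is a product of finite sets, and \emph{$Y$ is a subset of $C$ that is closed under finite changes}. A cover of $Y$ is taken to be a countable family of open subsets of $C$. A sequence of covers is coded by a real, and thus belongs to $M_\alpha$ for some $\alpha\in S$.

\begin{defn}
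An \emph{$\alpha$-core} of the set $Y$ is a compact set $K\sub C$ with $K\in M_\alpha$ and $K\cap M_\alpha\sub Y$. A point $y$ \emph{follows} a point $q$ on an interval if the two agree there. It follows a set $K$ on the interval if it follows some element of $K$ there. An $\alpha$-core $K$ \emph{catches} the point $y$ at $n$ if $y$ follows $K$ on some $\alpha$-stretch included in $I_{\alpha+1}(n)$.
\end{defn}

A core need not be a subset of $Y$. By elementarity, it is nevertheless covered by every cover of $Y$ that belongs to $M_\alpha$.

\begin{lem}\label{lem:finite}
Suppose that for each $\alpha\in S$ we can assign to each point $y\in Y$ an $\alpha$-core. Let $N^\alpha_y$ be the set of numbers at which this core catches $y$.
\begin{enumerate}
\item If all sets $N^\alpha_y$ are infinite, then $Y$ is Menger.
\item If, for each $\alpha$, every intersection of finitely many sets $N^\alpha_y$ is infinite, then $Y$ satisfies $\ufin(\Op,\Om)$.
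\item If all sets $N^\alpha_y$ are cofinite, then $Y$ is Hurewicz.
\end{enumerate}
\end{lem}
\begin{proof}
Let $(\cU_n)_n\in M_\alpha$ be a sequence of covers of $Y$. For a finite sequence $s$, let $[s]$ be the cylinder it determines. Choose finite sets $\cF_n\sub\cU_n$ such that every cylinder of length $h_{\alpha+1}(n)$ that is included in a member of $\cU_n$ is included in a member of $\cF_n$. It suffices to show that, for each $\alpha$-core $K$ and almost all $n$, every point caught by $K$ at $n$ is in $\bigcup\cF_n$.

Let $K^u$ be the set of points that agree with some element of $K$ from coordinate $u$ on. Since $Y$ is closed under finite changes, $K^u$ is an $\alpha$-core, and it is therefore covered by each $\cU_n$. By compactness, there is a function $f\in M_\alpha$ such that, for all $n\le u$ and all $z\in K^u$, the cylinder $[z|f(u)]$ is included in a member of $\cU_n$.

Suppose that a point $y$ follows $K$ on $I_\alpha(u)\sub I_{\alpha+1}(n)$. Then $n\le u$, and $y$ agrees with an element of $K^u$ below $h_\alpha(u)$. If $n$ is large, then $f(u)\le h_\alpha(u)\le h_{\alpha+1}(n)$. Thus, $y\in\bigcup\cF_n$.
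\end{proof}

\begin{lem}\label{lem:single}
\mbox{}
\begin{enumerate}
\item Suppose that for each $\alpha\in S$, each point of $Y$ follows some point of $Y\cap M_\alpha$ on infinitely many $\alpha$-stretches. Then $Y$ is Rothberger.
\item Suppose that for each $\alpha\in S$ there are a point $q\in Y\cap M_\alpha$ and infinitely many $\alpha$-stretches, such that each point of $Y\setminus M_\alpha$ follows $q$ on almost all of these stretches. Then $Y$ is Rothberger and satisfies $\sone(\Ga,\Ga)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Split a given sequence of covers in $M_\alpha$ into infinitely many subsequences, each in $M_\alpha$. Allot one subsequence to each point $q\in Y\cap M_\alpha$. Working in $M_\alpha$, use this subsequence to select a set around each of the countably many finite changes of $q$. There is a function $f\in M_\alpha$ such that every point following $q$ on $[u,f(u))$ lies in a selected set. The function $h_\alpha$ eventually dominates $f$.

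(2) The set $Y$ is Rothberger by (1). Let the point-cofinite covers $\{U^n_m:m\in\N\}$ be given by a sequence in $M_\alpha$. The finite changes of $q$ are in $Y$. Thus, we can choose in $M_\alpha$ numbers $m(u)\ge u$ and $f(u)$ such that, for all $n\le u$, the set $U^n_{m(u)}$ contains every point following $q$ on $[u,f(u))$.

Enumerate the countable set $Y\cap M_\alpha$. For each $n$, take a left endpoint $u_n\ge n$ of one of the given stretches, so large that the first $n$ enumerated points are in $U^n_m$ for all $m\ge u_n$. Each point of $Y$ is in $U^n_{m(u_n)}$ for almost all $n$.
\end{proof}

\begin{defn}
The set $Y$ is \emph{synchronized} if, for each $\alpha\in S$ and each point $y\in Y$, there are an $\alpha$-core $K$ and a countable ordinal $\gamma$ such that $y$ follows $K$ on $I_\alpha(t)$ for almost all $t\in T_\gamma$. It is \emph{strongly synchronized} if the core can always be taken to be a singleton.
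\end{defn}

We use the known characterizations of $\sfin(\Om,\Om)$ and $\sone(\Om,\Om)$: A space has the former property if and only if all of its finite powers are Menger~\cite{coc2}, and the latter if and only if all of its finite powers are Rothberger~\cite{Sakai}. The symbol $\oplus$ denotes the topological sum.

\begin{lem}\label{lem:sync}
Every finite sum of synchronized sets satisfies $\sfin(\Om,\Om)$. Every finite sum of strongly synchronized sets satisfies $\sone(\Om,\Om)$.
\end{lem}
\begin{proof}
View $C\times C'$ as the product of the finite sets $F_m\times F'_m$. A product of two $\alpha$-cores is an $\alpha$-core of the product. Taking the larger of two ordinals $\gamma$ and using Lemma~\ref{lem:skeleton}(4a), we see that a product of two synchronized sets is synchronized. The same holds for strongly synchronized sets.

Synchronized sets are Menger by Lemma~\ref{lem:finite}(1), and strongly synchronized sets are Rothberger by Lemma~\ref{lem:single}(1). Both properties are preserved by finite sums, and a finite power of a finite sum is a finite sum of products of the summands.
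\end{proof}

\section{The examples}\label{sec:examples}

Given sets $A_\gamma\sub C$ with $A_\gamma\in M_\gamma$, for $\gamma\in S$, the set \emph{generated} by them consists of all finite changes of the elements of
\[
\bigcup_{\gamma\in S}A_\gamma\cap M_\gamma.
\]
Every compact subset of $A_\alpha$ that belongs to $M_\alpha$ is an $\alpha$-core of the generated set. A point of the generated set that is in $M_\alpha$ follows its own singleton core everywhere. Any other point is a finite change of an element of some $A_\gamma$ with $\gamma>\alpha$. Consequently, \emph{it suffices to verify the hypotheses of Section~\ref{sec:stretches} for the points of the sets $A_\gamma$ with $\gamma>\alpha$}. We do so without further comment.

\begin{thm}\label{thm:examples}
There are sets of real numbers with the following properties.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{llll}
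 & \emph{Structure} & \emph{Satisfies} & \emph{Fails}\\ \hline
$X_1$ & strongly synchronized & & Hurewicz\\
$X_2$ & strongly synchronized & Hurewicz & $\sone(\Ga,\Ga)$\\
$X_3$ & sum of two strongly synchronized sets & $\sone(\Ga,\Ga)$ & $\sone(\Om,\Ga)$\\
$X_4$ & sum of two synchronized sets & $\sone(\Ga,\Ga)$, Rothberger & $\sone(\Om,\Om)$\\
$X_5$ & synchronized & $\sone(\Ga,\Ga)$ & Rothberger\\
$X_6$ & synchronized & Rothberger & $\sone(\Ga,\Om)$\\
$X_7$ & synchronized & Hurewicz, $\sone(\Ga,\Op)$ & $\sone(\Ga,\Om)$\\
$X_8$ & & Rothberger, $\ufin(\Op,\Om)$ & $\sfin(\Ga,\Om)$
\end{tabular}
\end{center}
\end{thm}

The sets $X_1$, $X_2$, $X_3$ and $X_5$ are versions of familiar constructions: towers and $\gamma$-sets~\cite{GM}, scale sets~\cite{BaSh}, and Sierpi\'nski sets. We need them to be synchronized with the other examples. The sets $X_6$ and $X_7$ show that Theorem~\ref{thm:HR} is sharp. The set $X_8$ recovers Peng's counterexample~\cite{Peng}, together with the Rothberger property.

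We use throughout that $\sone(\Ga,\Ga)$ is preserved by finite unions~\cite{Add}, and that continuous images of Hurewicz spaces in $\N^\N$ are bounded with respect to eventual dominance~\cite{coc2}.

\subsection*{The sets $X_1$, $X_3$, $X_4$ and $X_5$}

Let $D_\gamma$ be the set of numbers $m$ with $p_\gamma(m)$ empty. By Lemma~\ref{lem:skeleton}(4), applied with $\alpha=0$, this set is infinite. For $\alpha<\gamma$, almost all of its elements are in $D_\alpha$.

The increasing enumerations of the sets $D_\gamma$, for $\gamma\in S$, are unbounded. Indeed, the set $D_{\alpha+1}$ is disjoint from infinitely many stretches $I_\alpha(u)$. For each such $u$, its increasing enumeration takes at $u$ a value not smaller than $h_\alpha(u)$.

Let $X_1\sub\Cantor$ be generated by the singletons $\{\chi_{D_\gamma}\}$. It is strongly synchronized by Lemma~\ref{lem:skeleton}(4c). Its elements are characteristic functions of infinite sets, and passing to increasing enumerations shows that it is not Hurewicz.

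Next, let $C:=\{0,1,2\}^\N$. For $m\notin D_\gamma$, let $s_\gamma(m)$ be twice the first digit of the \emph{first} word in the list $p_\gamma(m)$. For $i=0,1$, let $q^i_\gamma\in C$ extend the function $s_\gamma$ by the constant value $2i$ on $D_\gamma$. Let $A_\gamma$ be the compact set of all extensions of $s_\gamma$ that take values in $\{0,1\}$ on $D_\gamma$. Let $Y_i$ be generated by the singletons $\{q^i_\gamma\}$, and let $Y$ be generated by the sets $A_\gamma$. Thus, $Y_0\sub Y$.

\begin{prop}
The sets $X_3:=Y_0\oplus Y_1$ and $X_4:=Y\oplus Y_1$ are as required.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:skeleton}(4c), the sets $Y_i$ are strongly synchronized, and the set $Y$ is synchronized, with cores $A_\alpha$.

Let $\alpha<\gamma$. By (B2), every extension of $s_\gamma$ follows $q^i_\alpha$ on almost all stretches of step $\alpha$ whose labels begin with the digit $i$. By Lemma~\ref{lem:single}(2), the sets $Y_0$, $Y_1$ and $Y$ are Rothberger and satisfy $\sone(\Ga,\Ga)$.

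Points $x\in Y$ and $y\in Y_1$ differ at infinitely many coordinates: For large enough $\gamma$ and almost all $m\in D_\gamma$, we have $x(m)\le 1$ and $y(m)=2$. Let $\Psi(x,y)$ be the increasing enumeration of the coordinates where they differ, and let $\Phi(x,y):=x\circ\Psi(x,y)$. Both maps are continuous on $Y\times Y_1$.

The function $\Psi(q^0_\gamma,q^1_\gamma)$ enumerates the set $D_\gamma$. Thus, the product $Y_0\times Y_1$ is not Hurewicz. As the $\gamma$-property is preserved by finite powers~\cite{coc2}, the set $X_3$ does not have it.

Given $z\in\Cantor$, take $\gamma\in S$ with $z\in M_\gamma$. Extend $s_\gamma$ to a point $x\in A_\gamma\cap M_\gamma$ by writing $z$ along the set $D_\gamma$. Then $\Phi(x,q^1_\gamma)=z$. Thus, a continuous image of $Y\times Y_1$ includes the Cantor space, and this product is not Rothberger. It follows that $X_4$ does not satisfy $\sone(\Om,\Om)$.
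\end{proof}

Let $X_5\sub\Cantor$ be generated by the sets $R_\gamma$. For $\alpha<\gamma$, each point of $R_\gamma$ is in $R_\alpha$, and hence in a compact subset of $R_\alpha$ that belongs to $M_\alpha$. Thus, $X_5$ is synchronized. By Lemma~\ref{lem:skeleton}(2), it is uncountable and has countable intersection with each null set. That is, it is a Sierpi\'nski set. Such sets satisfy $\sone(\Ga,\Ga)$~\cite{coc2}. They are not null, and therefore not Rothberger.

\subsection*{The sets $X_2$, $X_6$ and $X_8$}

For the remaining examples, let
\[
C:=\prod_{m}\{0,\dotsc,m\}.
\]
A point $y\in C$ is \emph{blank} at $m$ if $y(m)=m$. Let $e$ be the point that is blank everywhere. Each of our sets $X\sub C$ will consist of functions that tend to infinity. Thus, for each $n\ge 1$, the sets
\[
V^n_m:=\{y\in X: y(m)\ge n\}\qquad(m\ge n)
\]
form a point-cofinite open cover of $X$. We call these covers the \emph{test covers}.

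A selection from the test covers is a sequence of numbers $m_n\ge n$. Its \emph{code} is the function $d$, with domain $\{m_n:n\ge1\}$, defined by
\[
d(m):=\min\{n:m_n=m\}-1.
\]
The code is injective, its domain is infinite, and $d(m)<m$. Since $d(m_n)<n$, a point $y$ with $y(m_n)=d(m_n)$ is not in the selected set $V^n_{m_n}$.

For $\gamma=\beta+1$, consider the points $y\in C$ that are blank off the blocks of step $\beta$, are non-blank at most once in each block, and are injective on their non-blank coordinates. Let $X_2$ be generated by the sets of these points.

\begin{prop}
The set $X_2$ is as required.
\end{prop}
\begin{proof}
Let $y$ be such a point, and let $\alpha\le\beta$. The point $y$ is blank on $I_\beta(t)$ for all $t\in T_\gamma$, and $I_\alpha(t)\sub I_\beta(t)$ for almost all $t$. Thus, $X_2$ is strongly synchronized, with core $\{e\}$.

We claim that the core $\{e\}$ catches $y$ at almost all $n$. By (B1), the stretch $I_{\alpha+1}(n)$ includes a block of step $\alpha$, and it suffices to see that $y$ is non-blank at most once in this block. For $\alpha=\beta$, this is the definition. For $\alpha<\beta$ and large $n$, we have $I_{\alpha+1}(n)\sub I_\beta(n)$. A $\beta$-stretch meets at most one block of step $\beta$, because consecutive blocks are separated by a $\beta$-stretch and $h_\beta$ is increasing. This proves the claim. By Lemma~\ref{lem:finite}(3), the set $X_2$ is Hurewicz.

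Let $d\in M_\beta$ be the code of a selection. Its domain meets almost all $\beta$-stretches. Let $y$ agree with $d$ at the first element of $\dom d$ in each block of step $\beta$ that has one, and be blank elsewhere. Then $y\in X_2$, and $y$ is outside infinitely many selected sets. Thus, $\sone(\Ga,\Ga)$ fails.
\end{proof}

Let $a_\gamma(m)$ be the first digit of the \emph{last} word in the list $p_\gamma(m)$, or $0$ if the list is empty. For $i=0,1$, let $B^i_\gamma$ be the compact set of all points $y\in C$ that are blank wherever $a_\gamma(m)\ne i$, and are injective on their non-blank coordinates. Let $X_6$ be generated by the sets $B^0_\gamma\cup B^1_\gamma$.

\begin{prop}\label{prop:six}
The set $X_6$ is as required.
\end{prop}
\begin{proof}
Let $y\in B^i_\gamma$, where $\gamma=\beta+1>\alpha$ and $\alpha\in S$. For almost all $t\in T_\gamma$, the functions $a_\gamma$ and $a_\alpha$ agree on $I_\alpha(t)$. For these $t$, the point that equals $y$ on this stretch and is blank elsewhere is in $B^i_\alpha$. Thus, $X_6$ is synchronized.

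The point $y$ is blank on all stretches of step $\beta$ whose labels begin with the digit $1-i$. Hence, it follows $e$ on infinitely many $\alpha$-stretches. By Lemma~\ref{lem:single}(1), the set $X_6$ is Rothberger.

Let $d\in M_\gamma$ be the code of a selection, with $\gamma\in S$. For $i=0,1$, let $y_i(m):=d(m)$ if $m\in\dom d$ and $a_\gamma(m)=i$, and let $y_i$ be blank elsewhere. Then $y_0,y_1\in X_6$, and no selected set contains both points. Thus, $\sone(\Ga,\Om)$ fails.
\end{proof}

For $\gamma=\beta+1$ and $i=0,1$, define
\[
y^i_\gamma(m):=
\begin{cases}
\min\{n:m<h_\beta(n)\} & \text{if }a_\gamma(m)=i,\\
m & \text{otherwise.}
\end{cases}
\]
Let $X_8$ be generated by the sets $\{e,y^0_\gamma,y^1_\gamma\}$.

\begin{prop}
The set $X_8$ is as required.
\end{prop}
\begin{proof}
The set is Rothberger, as in the proof of Proposition~\ref{prop:six}.

Let $\alpha<\gamma$. For almost all $t\in T_\gamma$, the functions $a_\gamma$ and $a_{\alpha+1}$ agree on $I_{\alpha+1}(t)$, and this stretch includes a block of step $\alpha$. The point $y^i_\gamma$ is blank on the stretches of that block whose labels begin with $1-i$. Thus, the $\alpha$-core $\{e\}$ catches this point at almost all $t\in T_\gamma$. By Lemmas~\ref{lem:skeleton}(4a) and~\ref{lem:finite}(2), the set $X_8$ satisfies $\ufin(\Op,\Om)$.

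Suppose that finitely many sets $V^n_m$ are selected from the $n$th test cover, all with $m\le f(n)$. Take $\beta$ with $f\in M_\beta$, and let $\gamma:=\beta+1$. For almost all $n$ we have $f(n)<h_\beta(n-1)$, and therefore
\[
\min\{y^0_\gamma(m),y^1_\gamma(m)\}<n\quad\text{for all }m\le f(n).
\]
Thus, only finitely many selected sets contain both points. After changing finitely many values of $y^0_\gamma$ to $0$, none does. Hence, $\sfin(\Ga,\Om)$ fails.
\end{proof}

\subsection*{The set $X_7$}

The proof of Theorem~\ref{thm:HR} guesses the intervals on which a point is large. To defeat such guessing, we let these intervals depend on a random real.

Let $\rho\in\Cantor$. Suppose that $p_\gamma(m)=(\sigma_1,\dotsc,\sigma_r)$, and write $l_0:=m$ and $l_j:=|\sigma_j|$. Thus, $l_0>l_1>\dotsb>l_r=b_\gamma(m)$. Define
\[
w_\gamma(\rho)(m):=
\begin{cases}
l_{j-1} & \text{if $j$ is minimal such that $\rho$ extends $\sigma_j$},\\
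l_r & \text{if $\rho$ extends no word in the list.}
\end{cases}
\]
The map $w_\gamma\colon\Cantor\to C$ is continuous, and $w_\gamma(\rho)\ge b_\gamma$.

A point $y\in C$ is a \emph{$\gamma$-variant with seed $\rho$} if, on the set of coordinates where it differs from $w_\gamma(\rho)$, it is injective and strictly below $b_\gamma$. Every variant tends to infinity. For a set $L\sub\Cantor$, let $E_\gamma(L)$ be the set of $\gamma$-variants with seeds in $L$. If $L$ is compact, then so is $E_\gamma(L)$. Let $X_7$ be generated by the sets $E_\gamma(R_\gamma)$.

\begin{lem}\label{lem:variant}
Let $\alpha<\gamma$, and let $y$ be a $\gamma$-variant with seed $\rho$. For almost all $k$, the point $y$ follows $w_\alpha(\rho)$ on some stretch of the $k$th block of step $\alpha$.
\end{lem}
\begin{proof}
Let $k$ be large, and consider the $k+1$ stretches labeled $\rho|k$. By (B2), for each $m$ in these stretches the list $p_\gamma(m)$ begins with $p_\alpha(m)$ followed by $\rho|k$. It follows that
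\[
w_\gamma(\rho)(m)=w_\alpha(\rho)(m)\quad\text{and}\quad b_\gamma(m)\le k.
\]
By injectivity, $y$ differs from $w_\gamma(\rho)$ in at most $k$ coordinates of these stretches. One of the stretches contains none of them.
\end{proof}

\begin{prop}
The set $X_7$ is as required.
\end{prop}
\begin{proof}
Let $\alpha<\gamma$ be in $S$, and let $y$ be a $\gamma$-variant with seed $\rho\in R_\gamma$. As $R_\gamma\sub R_\alpha$, there is a compact set $L\sub R_\alpha$ in $M_\alpha$ with $\rho\in L$. The set $E_\alpha(L)$ is an $\alpha$-core.

For almost all $t\in T_\gamma$, the functions $p_\gamma$ and $p_\alpha$ agree on $I_\alpha(t)$. For these $t$, the point that equals $y$ on this stretch and equals $w_\alpha(\rho)$ elsewhere is in $E_\alpha(L)$. Thus, $X_7$ is synchronized. By Lemma~\ref{lem:variant} and (B1), the same core catches $y$ at almost all $n$. Thus, $X_7$ is Hurewicz.

\emph{The set satisfies $\sone(\Ga,\Op)$.}
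Let point-cofinite covers $\{U^n_m:m\in\N\}$ of $X_7$ be given by a sequence in $M_\alpha$, with $\alpha\in S$. Use the odd-indexed covers to cover the countable set $X_7\cap M_\alpha$.

By elementarity, for \emph{every} $\rho\in R_\alpha$ and every $n$, each finite change of $w_\alpha(\rho)$ is in $U^n_m$ for almost all $m$. Let
\[
G(u,m,v):=\{\rho\in\Cantor:\text{every point following $w_\alpha(\rho)$ on $[u,v)$ is in $U^{2u}_m$}\}.
\]
These sets are clopen and increase with $v$. For each $u$, each point of $R_\alpha$ is in $\bigcup_vG(u,m,v)$ for almost all $m$. Thus, we can choose in $M_\alpha$ numbers $m(u)$ and $f(u)$ such that the set
\[
G_u:=G(u,m(u),f(u))
\]
has measure greater than $1-2^{-u}$.

By the Borel--Cantelli Lemma, the points that are in almost all sets $G_u$ form a Borel set of measure one. This set is in $M_\alpha$, and therefore includes $R_\gamma$ for all $\gamma>\alpha$. By Lemma~\ref{lem:variant}, each point of $X_7\setminus M_\alpha$ follows $w_\alpha(\rho)$, for some $\rho$ in this set, on infinitely many stretches $I_\alpha(u)$. Since $h_\alpha$ eventually dominates $f$, the sets $U^{2u}_{m(u)}$ cover $X_7\setminus M_\alpha$.

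\emph{The set does not satisfy $\sone(\Ga,\Om)$.}
Let $(m_n)_n\in M_\gamma$, with $\gamma\in S$, be a selection from the test covers, and let $d$ be its code. Let $Z_n$ be the set of points of $\Cantor$ that extend some word of length at least $n$ in the list $p_\gamma(m_n)$. The words in a list have distinct lengths, and thus the measure of $Z_n$ is at most $2^{1-n}$. Choose points $\rho_0,\rho_1\in R_\gamma\cap M_\gamma$, with different first digits, that are in only finitely many sets $Z_n$. For $i=0,1$, define
\[
y_i(m):=
\begin{cases}
d(m) & \text{if $m\in\dom d$ and $d(m)<b_\gamma(m)$},\\
w_\gamma(\rho_i)(m) & \text{otherwise.}
\end{cases}
\]
Then $y_i\in X_7$ and $y_i\le w_\gamma(\rho_i)$.

Suppose that both points are in $V^n_{m_n}$. If $b_\gamma(m_n)\ge n$, then $y_i(m_n)=d(m_n)<n$, a contradiction. Thus,
\[
b_\gamma(m_n)<n\le w_\gamma(\rho_i)(m_n)\qquad(i=0,1),
\]
and each seed extends a word in the list $p_\gamma(m_n)$. Let $j_i$ be the index of the first word that $\rho_i$ extends. The first digits of the seeds differ, and so $j_0\ne j_1$. If $j_0<j_1$, then
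\[
l_{j_0}\ge l_{j_1-1}=w_\gamma(\rho_1)(m_n)\ge n,
\]
and thus $\rho_0\in Z_n$. Symmetrically, if $j_1<j_0$ then $\rho_1\in Z_n$.

It follows that both points are in $V^n_{m_n}$ for only finitely many $n$. Change $y_0(m_n)$ to $0$ for these $n$. We obtain two points of $X_7$ that no selected set contains together.
\end{proof}

This completes the proof of Theorem~\ref{thm:examples}.

\section{The Classification Theorem}\label{sec:classification}

We need three more sets, all of them known.
\begin{itemize}
\item There is a Luzin set $X_9$ that does not satisfy $\ufin(\Op,\Om)$~\cite{coc2,BST}. Like every Luzin set, it is Rothberger.
\item There are two sets of real numbers with the $\gamma$-property whose product is not Menger~\cite[Theorem~3.2]{MTZ}. Their sum $X_{10}$ is Rothberger and satisfies $\sone(\Ga,\Ga)$, but does not satisfy $\sfin(\Om,\Om)$.
\item The Cantor space $\mathbf{C}:=\Cantor$ does not satisfy $\sone(\Ga,\Op)$~\cite{coc2}. It is Hurewicz, and it is synchronized, being its own core.
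\end{itemize}

All properties in the diagram pass to closed subspaces~\cite{coc2}. Thus, a sum fails each property that one of its summands fails. The Menger, Hurewicz and Rothberger properties, $\sone(\Ga,\Op)$, and $\sone(\Ga,\Ga)$ are preserved by finite sums~\cite{Add}. For the other properties, we use Lemma~\ref{lem:sync} and the following observation.

\begin{lem}\label{lem:sum}
\mbox{}
\begin{enumerate}
\item If $X$ satisfies $\ufin(\Op,\Om)$ and $Y$ is Hurewicz, then $X\oplus Y$ satisfies $\ufin(\Op,\Om)$.
\item If $X$ satisfies $\sone(\Ga,\Om)$ or $\sfin(\Ga,\Om)$, and $Y$ satisfies $\sone(\Ga,\Ga)$, then $X\oplus Y$ has the same property as $X$.
\end{enumerate}
\end{lem}
\begin{proof}
By splitting the given sequence of covers, the selections for $X$ can always be made so that each finite subset of $X$ is handled by infinitely many of the covers. (If infinitely many covers allow a selection that includes all of $X$ at once, this is immediate.) For (1), add to these selections the ones given by the Hurewicz property of $Y$.

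For (2), let $\{U^n_m:m\in\N\}$ be point-cofinite covers of the sum. For each $j$, each point of $Y$ is in almost all sets $\bigcap_{n\le j}U^n_m$, for $m\ge j$. By $\sone(\Ga,\Ga)$, there are numbers $m_j\ge j$ such that each point of $Y$ is in $\bigcap_{n\le j}U^n_{m_j}$ for almost all $j$. Replace the $n$th cover by its infinite subfamily $\{U^n_{m_j}:j\ge n\}$. Now each point of $Y$ is in \emph{all} members of the $n$th cover, for almost all $n$. Apply the property of $X$ to the new covers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Item (1) is Theorem~\ref{thm:HR}. For item (2), we go through all settings. Finite sums of our examples embed in the real line. Say that a setting has \emph{level} $2$ if it contains the Rothberger property, level $1$ if it contains $\sone(\Ga,\Op)$ but not the Rothberger property, and level $0$ if it contains neither.

\emph{The empty and the full setting} ($2$ settings). These are realized by the irrationals and the rationals, respectively.

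\emph{Menger, but not $\ufin(\Op,\Om)$} ($3$ settings). Such a setting is determined by its level. The levels $2$, $1$ and $0$ are realized by
\[
X_9,\qquad X_9\oplus X_5,\qquad X_9\oplus\mathbf{C}.
\]

\emph{$\ufin(\Op,\Om)$, but not $\sfin(\Ga,\Om)$} ($3$ settings). Again, the level determines the setting. By Lemma~\ref{lem:sum}(1), we can take
\[
X_8,\qquad X_8\oplus X_5,\qquad X_8\oplus\mathbf{C}.
\]

\emph{$\sfin(\Ga,\Om)$, but not $\sone(\Ga,\Om)$} ($12$ settings). Such a setting is determined by its level and by whether it contains the Hurewicz property and $\sfin(\Om,\Om)$. Consider the following table.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|ccc}
 & level $2$ & level $1$ & level $0$\\ \hline
not Hurewicz & $X_6$ & $X_6\oplus X_5$ & $X_6\oplus\mathbf{C}$\\
Hurewicz & impossible & $X_7$ & $\mathbf{C}$
\end{tabular}
\end{center}
The set $X_6$ is not Hurewicz and the set $X_7$ is not Rothberger, by Theorem~\ref{thm:HR}. By Lemma~\ref{lem:sync}, the five spaces in the table satisfy $\sfin(\Om,\Om)$. Adding the summand $X_{10}$ to any of them destroys this property. It keeps the level and the status of the Hurewicz property, and by Lemma~\ref{lem:sum}(2) it keeps $\sfin(\Ga,\Om)$. This realizes ten settings. The other two are the ones excluded by item (1).

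\emph{$\sone(\Ga,\Om)$, but not $\sone(\Om,\Ga)$} ($15$ settings). There are five possibilities for the Rothberger property, $\sfin(\Om,\Om)$, and $\sone(\Om,\Om)$. The following spaces $Y$ exhibit all five.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|ccccc}
$Y$ & $X_3$ & $X_4$ & $X_5$ & $X_{10}$ & $X_5\oplus X_{10}$\\ \hline
Rothberger & yes & yes & no & yes & no\\
$\sfin(\Om,\Om)$ & yes & yes & yes & no & no\\
$\sone(\Om,\Om)$ & yes & no & no & no & no
\end{tabular}
\end{center}
Each of these spaces satisfies $\sone(\Ga,\Ga)$, and none satisfies $\sone(\Om,\Ga)$. There are three possibilities for $\sone(\Ga,\Ga)$ and the Hurewicz property: both, only the latter, or neither. They are exhibited by
\[
Y,\qquad Y\oplus X_2,\qquad Y\oplus X_1.
\]
The sets $X_1$ and $X_2$ are strongly synchronized. By Lemma~\ref{lem:sync}, they satisfy $\sone(\Om,\Om)$, and adding either of them changes no entry in the table. In particular, they satisfy $\sone(\Ga,\Om)$, and by Lemma~\ref{lem:sum}(2) so do all fifteen spaces.

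We have accounted for $2+3+3+12+15=35$ settings, and realized $33$ of them.
\end{proof}

Some hypothesis beyond ZFC is necessary in Theorem~\ref{thm:main}(2). In Laver's model~\cite{Laver}, every Rothberger set of real numbers is countable, and thus realizes the full setting. Since the Continuum Hypothesis is consistent with ZFC, the theorem has the following consequence.

\begin{cor}
Assume that ZFC is consistent. For a Boolean combination $\varphi$ of the properties in the Scheepers Diagram, the following assertions are equivalent:
\begin{enumerate}
\item ZFC proves that every Lindel\"of space satisfies $\varphi$.
\item ZFC proves that every set of real numbers satisfies $\varphi$.
\item The formula $\varphi$ is a propositional consequence of the arrows in the diagram and the implication
\[
\ufin(\Op,\Ga)\wedge\sone(\Op,\Op)\longrightarrow\sone(\Ga,\Om).
\]
\end{enumerate}
\end{cor}

\end{document}
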